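\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\pb}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Local profile of simple blowup solutions\\ to singular Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Toda systems of arbitrary simple Lie type in a disk, with variable coefficients and one singular source. We prove that a solution with bounded mass and bounded boundary oscillation which satisfies $|x|^2e^{u_i}\le C$ differs from a global solution by $O(|x|)$, uniformly. Partial blowup and bubble towers are allowed, as are all strengths $\gamma_i>-1$, and the rate is optimal. The pointwise hypothesis is automatic for fully bubbling sequences. It is also automatic for all blowup sequences when the strengths avoid a locally finite union of hyperplanes. In general it cannot be omitted. The main tools are an almost holomorphic gauge and Iwasawa coordinates adapted to successive Weyl chambers.
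\end{abstract}

\section{Introduction}

Let $A=(a_{ij})$ be the Cartan matrix of a complex simple Lie algebra of rank $n$. Near a singular source, the associated Toda system takes the form
\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^n a_{ij}h_je^{u_j}=4\pi\gamma_i\delta_0\quad\mbox{in }B_1\subset\R^2,\qquad i=1,\dots,n.
\end{equation}
For $n=1$ this equation prescribes the curvature of a metric with a conic point. For $SU(n+1)$ and $h_i\equiv1$ it describes holomorphic curves in $\mathbb{CP}^n$. A \emph{global solution} is a solution in all of $\R^2$ with $h_i\equiv1$ and $\int e^{u_i}<\infty$. Global solutions were classified by Lin-Wei-Ye \cite{LWY} for $SU(n+1)$, and represented for every simple Lie algebra by Karmakar-Lin-Nie-Wei \cite{KLNW}.

A basic question is how closely a blowup solution follows a global one. For $n=1$, uniform estimates go back to Li \cite{Li} and Bartolucci-Chen-Lin-Tarantello \cite{BCLT}; for non-simple blowup see \cite{KL,BT}. Fully bubbling solutions of the regular $SU(3)$ system were treated by Jost-Lin-Wang \cite{JLW} and Lin-Wei-Zhao \cite{LWZhao}. The work closest to ours is that of Lin-Wei-Zhang \cite{LWZ}. For a fully bubbling sequence of the $SU(n+1)$ system with scale $\epsilon_k$ and $C^2$ coefficients, they found global solutions $U^k$ such that
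\begin{equation}\label{old}
|u_i^k(x)-U_i^k(x)|\le
\begin{cases}
C(\epsilon_k+|x|)&\mbox{if }\min_j\gamma_j>-\frac34,\\
C_s(\epsilon_k+|x|)^{s},\quad 0<s<2+2\min_j\gamma_j,&\mbox{otherwise.}
\end{cases}
\end{equation}
Vanishing conditions for such sequences were obtained in \cite{LWZ2,Z}.

When $n\ge2$, full bubbling is only one of many possible behaviors. Some components may fail to blow up, and different components may concentrate at widely separated scales; see the constructions in \cite{MPW,HZ,N1}. The local masses of general sequences are studied in \cite{LWZ1,LWYZ,LYZ}, and for constant coefficients by Nie \cite{N3}. Our aim is to obtain the optimal form of (\ref{old}) without assuming full bubbling.

We consider distributional solutions whose regular parts $\tilde u_i=u_i-2\gamma_i\log|x|$ are continuous on $\bar B_1$. Fix $\beta\in(0,1]$ and $C_0>1$, and assume for $i=1,\dots,n$:
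\begin{eqnarray*}
(H):\quad&(i):& h_i\mbox{ is measurable},\quad C_0^{-1}\le h_i\le C_0,\quad |h_i(x)-1|\le C_0|x|^\beta,\\
&(ii):&\mu_i:=1+\gamma_i>0,\\
&(iii):&\textstyle\int_{B_1}h_ie^{u_i}\le C_0,\\
&(iv):&|u_i(x)-u_i(y)|\le C_0\quad\mbox{for }x,y\in\partial B_1.
\end{eqnarray*}
Full bubbling is replaced by the usual condition of simple blowup:
$$(S):\qquad |x|^2e^{u_i(x)}\le C_0\quad\mbox{in }B_1\setminus\{0\},\qquad i=1,\dots,n.$$

Let $\fa$ be the real Cartan subalgebra, with simple roots $\alpha_i$ and simple coroots $H_j$, so that $a_{ij}=\alpha_i(H_j)$. Let $W$ be the Weyl group, and fix a $W$-invariant inner product on $\fa$. For $\eta\in\fa$, let $\eta^+$ be the point of $W\eta$ on which all $\alpha_i$ are nonnegative. Define $\mu\in\fa$ and a straight line $\ell(t)=\ell(0)-t\mu$ by
$$\alpha_i(\mu)=\mu_i,\qquad \alpha_i(\ell(t))=\log2-\tfrac12\tilde u_i(0)-\mu_it.$$

\begin{thm}\label{main}
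Let $u$ solve (\ref{toda}), and let $(H)$ and $(S)$ hold. There is a global solution $U$ such that
\begin{equation}\label{est}
|u_i(x)-U_i(x)|\le C|x|^\beta,\qquad 0<|x|\le1,\quad i=1,\dots,n.
\end{equation}
Moreover,
\begin{equation}\label{fold}
\big|U_i(x)+2\log|x|+2\alpha_i\big(\ell(\log|x|)^+\big)\big|\le C,\qquad x\in\R^2\setminus\{0\}.
\end{equation}
The constant $C$ depends only on $A,\gamma,\beta$ and $C_0$. If $\alpha(\mu)\notin\Z$ for every root $\alpha$, then $U$ is radial.
\end{thm}

Since $\alpha_i(\eta^+)\ge0$, condition $(S)$ is exactly what an estimate of Li's type requires:

\begin{cor}\label{cor1}
For a family of solutions satisfying $(H)$, the functions $|x|^2e^{u_i}$ are uniformly bounded if and only if
$$u_i(x)=-2\log|x|-2\alpha_i\big(\ell(\log|x|)^+\big)+O(1)\quad\mbox{uniformly in }B_1\setminus\{0\}.$$
\end{cor}

Thus the numbers $\tilde u_i(0)$ determine the whole profile up to a bounded error. Bubbles occur at the radii where $\ell$ meets a root hyperplane. Nie \cite{N2} described this picture for explicit radial solutions with constant coefficients.

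Next we give two situations in which $(S)$ need not be assumed.

\begin{defin}
A sequence $u^k$ is \emph{fully bubbling} if there are $\epsilon_k\to0$ such that, for every $i$, the functions $\tilde u_i^k(\epsilon_ky)+2\mu_i\log\epsilon_k$ converge locally uniformly in $\R^2$.
\end{defin}

\begin{thm}\label{auto}
Let $u^k$ solve (\ref{toda}) with coefficients $h^k$, and let $(H)$ hold with $\beta=1$. Assume that $|\nabla h_i^k|\le C_0$, and that the $u_i^k$ are uniformly bounded above on $\bar B_1\setminus B_r$ for each $r>0$. Suppose that either
\begin{itemize}
\item[(a)] $u^k$ is fully bubbling, or
\item[(b)] $|\mu-m|\ne|\mu|$ for every nonzero $m\in Q^\vee:=\bigoplus_j\Z H_j$.
\end{itemize}
Then $|x|^2e^{u_i^k}$ is uniformly bounded. Hence there are global solutions $U^k$ with
\begin{equation}\label{new}
|u_i^k(x)-U_i^k(x)|\le C|x|\quad\mbox{in }B_1\setminus\{0\}.
\end{equation}
\end{thm}

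\begin{rem}
Case (a) improves (\ref{old}) for every $\gamma$, removes the threshold $-\frac34$, and covers all Lie types. In this case $\ell(t)=(\log\epsilon_k-t)\mu+O(1)$, so (\ref{fold}) reduces to the decay estimate of \cite{LWZ,LWZ1}. In case (b) nothing is assumed about the manner of blowup. The excluded $\gamma$ form a locally finite union of hyperplanes, which for $n=1$ is $\{0,1,2,\dots\}$. In rank two, $(S)$ was proved in \cite{LWYZ} when $1,\gamma_1,\gamma_2$ are rationally independent, a condition that implies (b).
\end{rem}

Our last result shows that the rate cannot be improved, and that $(S)$ cannot be dropped for all $\gamma$.

\begin{thm}\label{sharp}
(1) For every $A,\gamma,\beta$ there is a fully bubbling sequence, satisfying $(H)$ and $(S)$, for which no global solutions $U^k$ give $u^k-U^k=o(\epsilon_k^\beta)$ uniformly on $\epsilon_k\le|x|\le2\epsilon_k$. For $\beta=1$ one can take $h_i^k=e^{x_1}$.

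(2) Consider $SU(n+1)$ with $\gamma_1=1$, and suppose that no sum $\mu_j+\dots+\mu_l$ other than $\mu_1$ is an integer. There is a sequence with $h_i^k\equiv1$ which satisfies all assumptions of Theorem \ref{auto} except (a) and (b), and for which
$$\inf_U\|u^k-U\|_{L^\infty(B_1)}\to\infty,$$
the infimum being taken over all global solutions.
\end{thm}

We do not describe non-simple blowup here, and for $n\ge2$ we do not claim that condition (b) is optimal.

The proof in \cite{LWZ} linearizes at one nondegenerate limiting bubble. A tower has no single limit, and we argue differently. For constant coefficients, the system can be integrated by a holomorphic gauge and the Iwasawa decomposition, as in \cite{KLNW}. Variable coefficients destroy holomorphicity, as noted in \cite{N3}, but under $(S)$ we show that the defect is $O(|x|^\beta)$. While $\ell$ stays in one Weyl chamber, the Iwasawa coordinates of that chamber satisfy decoupled first order equations up to this error. We solve them chamber by chamber and join the pieces. The proof of Theorem \ref{auto} combines the Pohozaev identity, used as in \cite{LWZ1}, with holonomy, whose use in this subject we take from \cite{JLW}.

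Section two fixes notation and recalls the global solutions. Theorem \ref{main} is proved in section three and Theorem \ref{auto} in section four. Section five contains the examples.

\section{Some facts on the system and its global solutions}

Write $z=x_1+\ii x_2=e^\zeta$ with $\zeta=t+\ii\theta$, and let $\partial,\pb$ denote derivatives in $\zeta$. Define an $\fa$-valued function $\kappa$ on the half cylinder $t\le0$ by
$$q_j:=e^{-2\alpha_j(\kappa)}=\tfrac14|x|^2e^{u_j},\qquad q:=\sum_jq_j.$$
Then (\ref{toda}) becomes
\begin{equation}\label{keq}
2\partial\pb\kappa=\sum_jh_jq_jH_j,
\end{equation}
and $(H)$ gives $\int q\,dt\,d\theta\le C$. For each individual solution, $q$, $\kappa-\ell$ and $\nabla(\kappa-\ell)$ tend to $0$ as $t\to-\infty$. This follows from the continuity of $\tilde u$ and interior estimates. If $\mathcal G$ is the Green's function of $B_1$, then
\begin{equation}\label{green}
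\kappa+t\mu=\phi-\frac12\sum_jH_j\int_{B_1}\mathcal G(x,y)h_je^{u_j}\,dy,
\end{equation}
where $\phi$ is harmonic with bounded oscillation. Therefore
\begin{equation}\label{grad}
2\partial\kappa=-\mu+\frac1{4\pi}\sum_jH_j\int_{B_1}\frac z{z-y}\,h_je^{u_j}\,dy+O(|z|),\qquad t\le-1.
\end{equation}

Let $e_j,f_j,H_j$ be Chevalley generators, $\Phi^\pm$ the sets of positive and negative roots, and $E_\alpha$ root vectors. Let $\omega_i$ be the fundamental weights, so that $\alpha_i=\sum_ja_{ij}\omega_j$. Give the fundamental representations $V_i$ Hermitian products for which $e_j^*=f_j$ and $H_j^*=H_j$, and write $\|\cdot\|_i$ for the operator norm on $V_i$. We regard the simply connected group $G$ as a matrix group on $\bigoplus V_i$. Its unitary elements form the compact group $K$.

For $w\in W$, let $N_w$ be the unipotent subgroup with roots $w\Phi^+$, and let $\xi_i^w\in V_i$ be a unit vector of weight $w\omega_i$. For $w=\mathrm{id}$ we write $N$ and $\xi_i$. We call $\eta\in\fa$ \emph{$w$-dominant} if $\alpha(\eta)\ge0$ for all $\alpha\in w\Phi^+$. In that case $\|e^\eta\|_i=e^{w\omega_i(\eta)}=e^{\omega_i(\eta^+)}$. We use the following standard facts.
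\begin{itemize}
\item[(F1)] (Iwasawa decomposition \cite{Kn}.) Each $g\in G$ is uniquely $ce^\sigma\nu$ with $c\in K$, $\sigma\in\fa$ and $\nu\in N_w$, and the factors depend smoothly on $g$. We call $(\sigma,\nu)$ the \emph{$w$-coordinates} of $g$.
\item[(F2)] $N_w=(N_w\cap N^*)(N_w\cap N)$ and $N=(N\cap N_w^*)(N\cap N_w)$. The factors are unique and depend holomorphically on the product.
\item[(F3)] The map $N_w^*\ni\nu\mapsto(\nu\xi_1^w,\dots,\nu\xi_n^w)$ is proper. Indeed, it is injective, and orbits of unipotent groups are closed.
\end{itemize}
By uniqueness, if an element commutes with $e^{\ii\eta}$ for some $\eta\in\fa$, so do its factors in (F1) and (F2).

\begin{lem}\label{wall}
Let $\eta$ be both $w$-dominant and $w'$-dominant. If $g$ has $w$-coordinates $(\eta+\sigma,\nu)$, then its $w'$-coordinates are $(\eta+\sigma',\nu')$, where $(\sigma',\nu')$ are the $w'$-coordinates of $e^\sigma\nu$. In particular, $(\sigma,\nu)\mapsto(\sigma',\nu')$ is a smooth map that does not depend on $\eta$.
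\end{lem}

\pf{Lemma \ref{wall}} Write $\nu=\nu_0\nu_1$, where $\nu_0$ involves the roots vanishing at $\eta$ and $\nu_1$ involves those positive at $\eta$. Then $\nu_1\in N_{w'}$. Decompose $e^\sigma\nu_0=ce^{\sigma'}\nu_0'$ with $\nu_0'\in N_{w'}$. The left side commutes with $e^{\ii s\eta}$ for all real $s$, so $c$ commutes with $\eta$. Hence $e^{\eta+\sigma}\nu=ce^{\eta+\sigma'}\nu_0'\nu_1$. \done

Put $\Lambda=\sum_jf_j$. Since no root vanishes at $\mu$, there is a unique $\psi\in N^*$ with $\psi(\Lambda-\mu)\psi^{-1}=-\mu$. Let $G^\tau$ be the centralizer of $\tau=e^{2\pi\ii\mu}\in K$. Note that $N\cap G^\tau$ involves only roots with $\alpha(\mu)\in\{1,2,\dots\}$. For $g\in G^\tau$ define
$$M_g(\zeta)=ge^{-\zeta\mu},\qquad \omega_i(\kappa_g)=\log|M_g\psi\xi_i|.$$
This is the formula of \cite{KLNW}, which builds on \cite{Ko}. The nonvanishing statement in the proof below is also known \cite{N1}. We include the short arguments.

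\begin{lem}\label{global}
The function $\kappa_g$ corresponds to a global solution whose masses are bounded independently of $g$. As $t\to-\infty$ we have $\omega_i(\kappa_g+t\mu)\to\log|g\xi_i|$. If $g=\nu e^\eta$, with $\eta\in\fa$ and $\nu$ in a bounded subset of $N\cap G^\tau$, then $\kappa_g=(\eta-t\mu)^++O(1)$ on the whole cylinder, uniformly in $\eta$.
\end{lem}

\pf{Lemma \ref{global}} Since $M_g(\zeta+2\pi\ii)=\tau^{-1}M_g(\zeta)$, the function $\kappa_g$ is periodic. The holomorphic map $\Psi=M_g\psi$ satisfies $\Psi'=\Psi(\Lambda-\mu)$, and $\Psi\in Ke^{\kappa_g}N$. So the component of $\Psi'\xi_i$ orthogonal to $\Psi\xi_i$ has length $e^{(\omega_i-\alpha_i)(\kappa_g)}$. Hence $\partial\pb\log|\Psi\xi_i|^2=e^{-2\alpha_i(\kappa_g)}$, which is (\ref{keq}) with $h_j=1$. The limit at $-\infty$ follows from $e^{\zeta\omega_i(\mu)}e^{-\zeta\mu}\psi\xi_i\to\xi_i$. The circle average of $\omega_i(\kappa_g)$ is convex and at most $C(g)+C|t|$. This bounds the masses.

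Let $p_{i,\lambda}$ be the squared norm of the component of $\psi\xi_i$ of weight $\lambda$. For the last assertion it suffices to show that $p_{i,w\omega_i}>0$ for all $i$ and $w$. This is clear for $w=\mathrm{id}$. For $g=e^\eta$, the functions $T_i=e^{2\omega_i(\kappa_g)}=\sum_\lambda p_{i,\lambda}e^{2\lambda(\eta-t\mu)}$ satisfy
$$T_iT_i''-(T_i')^2=4\prod_{j\ne i}T_j^{-a_{ij}}$$
identically in $\eta$. If the claim holds for $w$, the right side contains the weight $w(2\omega_i-\alpha_i)$. Let $s_i$ be the $i$th simple reflection. The only way to write this weight as a sum of two weights of $V_i$ is $w\omega_i+ws_i\omega_i$, so $p_{i,ws_i\omega_i}>0$. Since $ws_i\omega_j=w\omega_j$ for $j\ne i$, the claim holds for $ws_i$. \done

\section{The Proof of Theorem \ref{main}}

In this section all constants depend only on $A,\gamma,\beta,C_0$ and the parameters displayed. We write $\delta=\delta(t)=e^{\beta t}$. By $(S)$, (\ref{green}) and (\ref{grad}),
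\begin{equation}\label{basic}
q\le C,\qquad \int q\le C,\qquad |\nabla\kappa|\le C\ \mbox{ for }t\le-1,\qquad \operatorname*{osc}_{-1\le t\le0}\kappa\le C.
\end{equation}

\begin{lem}\label{gauge}
There is a $C^1$ map $M$ from the half cylinder $t\le-2$ to $G$ with the following properties. The matrix $\cK=M^*M$ satisfies
\begin{equation}\label{euler}
\cK^{-1}\partial\cK=-\mu+R,\qquad |R|\le C\delta,
\end{equation}
and
\begin{equation}\label{norm}
|M\psi\xi_i|=e^{\omega_i(\kappa)},\qquad \big|\log\|M\|_i-\omega_i(\kappa)\big|\le C.
\end{equation}
The $\mathrm{id}$-coordinates of $M$ satisfy $(\sigma-\ell,\nu)\to(0,I)$ as $t\to-\infty$.
\end{lem}

\pf{Lemma \ref{gauge}} For a function $f$ on a half cylinder, extended by zero, set
$$\mathcal Tf(\zeta)=\frac1\pi\int\frac{e^\zeta}{e^\zeta-e^{\zeta'}}f(\zeta')\,dt'd\theta',$$
so that $\pb\mathcal Tf=f$. The kernel is $O(1+\operatorname{dist}(\zeta,\zeta')^{-1})$, and it is $O(e^{t-t'})$ for $t'>t+1$. By (\ref{basic}), if $|f|\le q$, then $\mathcal Tf$ is uniformly bounded and tends to $0$ at $-\infty$. If $|f|\le\delta q$, then $|\mathcal Tf|\le C\delta$, because $\beta\le1$.

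Let $Q=\sum_jq_je_j$. We solve $\pb P=QP$ on $t\le-1$ with $P=e^Z\in N$. The equation reads
$$\pb Z=\frac{\ad Z}{e^{\ad Z}-1}\,Q.$$
On the right side, the component of a given height involves only components of $Z$ of smaller height. Applying $\mathcal T$ height by height, we obtain a uniformly bounded $P$ with $P\to I$ at $-\infty$. Since $|\nabla Q|\le Cq$, interior estimates give $|\nabla P|\le C$ for $t\le-2$, and $\nabla P\to0$ at $-\infty$.

Let $\cK_1=P^*e^{2\kappa}P$. Using $Q^*=e^{2\kappa}\Lambda e^{-2\kappa}$, we find
$$b:=\cK_1^{-1}\partial\cK_1=P^{-1}(\Lambda+2\partial\kappa)P+P^{-1}\partial P.$$
So $b$ is uniformly bounded and tends to $\Lambda-\mu$ at $-\infty$. We have $\partial Q=-[2\partial\kappa,Q]$ and $[\Lambda,Q]=-\sum_jq_jH_j$. Hence, in the sense of distributions,
\begin{align*}
\pb b&=P^{-1}\big([\Lambda+2\partial\kappa,Q]+2\pb\partial\kappa+\partial Q\big)P\\
&=P^{-1}\Big(\sum_j(h_j-1)q_jH_j\Big)P=O(\delta q).
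\end{align*}
Thus $b-\mathcal T(\pb b)$ is a uniformly bounded holomorphic function of $z$, with value $\Lambda-\mu$ at $z=0$. By the Schwarz lemma, $b=\Lambda-\mu+O(\delta)$.

Set $M=e^\kappa P\psi^{-1}$. Then $\cK^{-1}\partial\cK=\psi b\psi^{-1}$, which gives (\ref{euler}). Property (\ref{norm}) holds because $P\xi_i=\xi_i$, $P$ is bounded, and $\alpha_j(\kappa)\ge-C$ for all $j$.

Finally, $\psi P\psi^{-1}\to I$ as $t\to-\infty$. It therefore has a Gauss decomposition $y_-y_0y_+$, with $y_-\in N^*$, $y_0$ in the Cartan subgroup, $y_+\in N$, and all factors tending to $I$. Then
$$M=(e^\kappa\psi^{-1}y_-y_0e^{-\kappa})\,e^\kappa y_+.$$
Since $\alpha_j(\kappa)\to+\infty$ for all $j$, the bracket tends to $I$. Write it as $ce^\eta\nu_1$ by (F1). Then $\sigma=\kappa+\eta$ and $\nu=(e^{-\kappa}\nu_1e^\kappa)y_+$, which proves the last assertion. \done

Fix $w\in W$ and let $(\sigma,\nu)$ be the $w$-coordinates of $M$, so that $\cK=\nu^*e^{2\sigma}\nu$. Equation (\ref{euler}) becomes
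$$\nu(-\mu+R)\nu^{-1}=e^{-2\sigma}(\pb\nu\,\nu^{-1})^*e^{2\sigma}+2\partial\sigma+\partial\nu\,\nu^{-1}.$$
Split $\nu R\nu^{-1}=R_-+R_0+R_+$ according to $w\Phi^-$, the Cartan subalgebra, and $w\Phi^+$. Then
\begin{equation}\label{split}
2\partial\sigma=-\mu+R_0,\qquad \partial\nu=[\mu,\nu]+R_+\nu,\qquad \pb\nu=e^{-2\sigma}R_-^*e^{2\sigma}\nu.
\end{equation}
By (F2) we may write
$$\nu=\nu^-\nu^+,\qquad \nu^\pm=\exp\sum_{\alpha\in w\Phi^+\cap\Phi^\pm}X_\alpha E_\alpha.$$
The $X_\alpha$ are holomorphic coordinates on $N_w$, and conjugation by $e^{\zeta\mu}$ multiplies $X_\alpha$ by $e^{\alpha(\mu)\zeta}$. Consider a point where
\begin{equation}\label{BL}
|X_\alpha|\le L\quad\mbox{and}\quad\alpha(\sigma)\ge-L\qquad\mbox{for all }\alpha\in w\Phi^+.
\end{equation}
At such a point (\ref{split}) gives
\begin{equation}\label{ode}
|\nabla(\sigma-\ell)|+|\partial X_\alpha-\alpha(\mu)X_\alpha|\le C(L)\delta,\qquad
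|\pb X_\alpha|\le C(L)\,\delta\sum_{\alpha'\in w\Phi^+}e^{-2\alpha'(\sigma)}.
\end{equation}
The coordinates with $\alpha\in\Phi^+$ grow as $t$ increases. The next lemma shows that they cannot become large far from the corresponding walls.

\begin{lem}\label{grow}
For every $L$ there is $L'$ with the following property. Suppose that at some point with $t\le-L'$, (\ref{BL}) holds and $\alpha(\sigma)\ge L'$ for all $\alpha\in w\Phi^+\cap\Phi^+$. Then $|X_\alpha|\le1$ at that point for all $\alpha\in w\Phi^+\cap\Phi^+$.
\end{lem}

\pf{Lemma \ref{grow}} Suppose not. Then there are solutions and points $\zeta_k$, with $t_k\to-\infty$, at which the coordinates $(\sigma_k,\nu_k)$ satisfy (\ref{BL}),
$$\alpha(\sigma_k)\to\infty\ \mbox{ for }\alpha\in w\Phi^+\cap\Phi^+,\qquad \nu_k\to\nu_\infty\notin N^*.$$
Fix $i$ with $w\alpha_i\in\Phi^+$. By (\ref{euler}), for real $s$ we have $\cK(\zeta_k+s)=Y_k^*\cK(\zeta_k)Y_k$, where $\partial_sY_k=Y_k(-\mu+R)$ and $Y_k(0)=I$. Thus $Y_k(s)\to e^{-s\mu}$.

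Every weight of $V_i$ other than $w\omega_i$ is obtained from $w\omega_i-w\alpha_i$ by subtracting roots of $w\Phi^+$. So $e^{-w\omega_i(\sigma_k)}e^{\sigma_k}$ converges on $V_i$ to the orthogonal projection onto $\xi_i^w$. Therefore
\begin{equation}\label{F}
e^{-w\omega_i(\sigma_k)}\|M(\zeta_k+s)\|_i\to F(s):=|e^{-s\mu}\nu_\infty^*\xi_i^w|.
\end{equation}

By (\ref{norm}) and (\ref{BL}), $\omega_j(\kappa(\zeta_k))=w\omega_j(\sigma_k)+O(1)$ for every $j$. Hence $\alpha_i(\kappa(\zeta_k))=w\alpha_i(\sigma_k)+O(1)\to\infty$. Since $\nabla\kappa$ is bounded, $q_i(\zeta_k+\cdot)\to0$ locally uniformly. By (\ref{keq}), a subsequence of $\omega_i(\kappa(\zeta_k+\cdot))-w\omega_i(\sigma_k)$ converges to a harmonic function on the whole cylinder with bounded gradient. Such a function is affine in $t$. By (\ref{norm}) and (\ref{F}), $\log F$ differs from an affine function by a bounded amount on $\R$. But $F^2$ is a sum of exponentials with nonnegative coefficients, so only one exponent occurs. In other words, $\nu_\infty^*\xi_i^w$ is an eigenvector of $\mu$, necessarily with eigenvalue $w\omega_i(\mu)$.

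Expand the roots of $w\Phi^-$ in the basis $w\alpha_1,\dots,w\alpha_n$. Write $\nu_\infty^*=e^Z\nu'$, where $Z$ involves the roots that contain $w\alpha_i$, and $\nu'$ involves the others. Then $\nu'$ fixes $\xi_i^w$, and $Z$ is determined by the vector $e^Z\xi_i^w$. Hence $[\mu,Z]=0$. Since no root vanishes at $\mu$, we get $Z=0$.

This holds for every $i$ with $w\alpha_i\in\Phi^+$. So $\log\nu_\infty$ involves only sums of those $w\alpha_j$ that are negative roots. Thus $\nu_\infty\in N^*$, a contradiction. \done

The line $\ell$ meets each root hyperplane exactly once. For $T\ge2$, let
$$-\infty=t_0<t_1<\dots<t_m=-T,$$
where $t_1,\dots,t_{m-1}$ are the meeting times smaller than $-T$. Then $m\le|\Phi^+|+1$. On $I_r=[t_{r-1},t_r]$ the line is $w_r$-dominant for some $w_r\in W$, and $w_1=\mathrm{id}$.

\begin{lem}\label{bounded}
There are constants $T$ and $C$ such that, for each $r$, the $w_r$-coordinates of $M$ satisfy $|\sigma-\ell|+\max_\alpha|X_\alpha|\le C$ for $t\in I_r$.
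\end{lem}

\pf{Lemma \ref{bounded}} We argue on a ray $\theta=\mathrm{const}$, by induction on $r$. Suppose that $|\sigma-\ell|$ and all $|X_\alpha|$ are at most $L_r$ at $t_{r-1}$, where $L_r\ge1$ does not depend on $T$. For $r=1$, Lemma \ref{gauge} lets us start at any sufficiently negative time with $L_1=1$.

As long as these quantities are at most $L_r+1$, (\ref{ode}) gives
\begin{equation}\label{ray}
|\partial_t(\sigma-\ell)|+|\partial_tX_\alpha-\alpha(\mu)X_\alpha|\le C(L_r)\delta.
\end{equation}
If $T$ is large in terms of $L_r$, it follows that $|\sigma-\ell|\le L_r+\frac12$, and that $|X_\alpha|\le L_r+\frac12$ for negative $\alpha$. For $\alpha\in w_r\Phi^+\cap\Phi^+$ we have $\alpha(\ell(t))\ge\alpha(\mu)(t_r-t)$. So Lemma \ref{grow} gives $|X_\alpha|\le1$ for these roots, provided that $t\le t_r-D_r$, where $D_r$ depends only on $L_r$. By continuity, the bound $L_r+1$ persists up to $t_r-D_r$.

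The rest of $I_r$ has length at most $D_r$. On it we repeat the continuity argument, using only (\ref{ray}), with a larger constant, and Gronwall's inequality. If $T$ is large in terms of $L_r$, we obtain the bound $(L_r+1)e^{D_r\max_\alpha\alpha(\mu)}+1$ on all of $I_r$. If $r<m$, Lemma \ref{wall} with $\eta=\ell(t_r)$ now provides $L_{r+1}$, again independent of $T$. There are at most $|\Phi^+|+1$ steps, so one choice of $T$ serves for all of them. \done

From now on $T$ is fixed. Lemma \ref{bounded} and (\ref{norm}) give $\kappa=\ell^++O(1)$ for $t\le-T$. By (\ref{basic}),
\begin{equation}\label{rough}
\kappa=\ell^++O(1)\qquad\mbox{for all }t\le0.
\end{equation}
We finish the proof in three steps.

\medskip
{\bf Step one: approximation in one chamber.} On $I_r$ the sum in (\ref{ode}) is at most $C\rho(t)$, where
$$\rho=\sum_{\alpha\in w_r\Phi^+}e^{-2\alpha(\ell)}.$$
Each $\alpha(\ell)$ is nonnegative on $I_r$ and has the nonzero slope $-\alpha(\mu)$. Hence $\rho\le C$ and $\int_{I_r}\rho\,dt\le C$.

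Let $X=X_\alpha$ and $p=\alpha(\mu)$. By (\ref{ode}),
$$\partial_\theta X=\ii(\partial-\pb)X=\ii pX+O(\delta).$$
If $p\notin\Z$, periodicity in $\theta$ gives $X=O(\delta)$. If $p\in\Z$, then $X=c(t)e^{p\zeta}+O(\delta)$, where $c(t)$ is the circle average of $e^{-p\zeta}X$. The derivative $c'$ is twice the average of $e^{-p\zeta}\pb X$, so
$$|c'(t)|\le Ce^{(\beta-p)t}\rho(t).$$
For $p<0$, which does not occur when $r=1$, we integrate from $t_{r-1}$. For $p\ge1\ge\beta$ we integrate from $t_r$. In both cases $X=c_\alpha e^{p\zeta}+O(\delta)$ on $I_r$, with a constant $c_\alpha$. The integrability of $\rho$ is what prevents a logarithmic loss when $p=\beta=1$. Also, (\ref{ode}) gives $\sigma=\sigma_r-t\mu+O(\delta)$ on $I_r$, with a constant $\sigma_r\in\fa$.

Let $\nu_r=\nu_r^-\nu_r^+\in N_{w_r}$ have coordinates $c_\alpha$ if $\alpha(\mu)\in\Z$, and $0$ otherwise. Put $g_r=e^{\sigma_r}\nu_r\in G^\tau$. The $w_r$-coordinates of $M_{g_r}$ are $(\sigma_r-t\mu,\,e^{\zeta\mu}\nu_re^{-\zeta\mu})$. On $I_r$ they differ from those of $M$ by $O(\delta)$.

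\medskip
{\bf Step two: joining the chambers.} We claim that for each $r$ there is $g\in G^\tau$ such that the $w_r$-coordinates of $M_g$ and $M$ differ by $O(\delta)$ on $I_r$, and
\begin{equation}\label{close}
M_g(\zeta)\in K\,M(\zeta)\,(I+O(\delta))\qquad\mbox{for all }t\le t_r.
\end{equation}
On $I_r$, (\ref{close}) follows from the first property. Indeed, if $(\sigma',\nu')$ are the coordinates of $M_g$, one can take $\nu^{-1}e^{\sigma'-\sigma}\nu'$ as the right factor. So for $r=1$ we take $g=g_1$.

Suppose that $g$ works for $r-1$, and put $s=t_{r-1}$. By Lemmas \ref{wall} and \ref{bounded}, the $w_r$-coordinates of $M_g$ and $M$ differ by $O(\delta(s))$ at $t=s$. The same is then true of $M_g$ and $M_{g_r}$. Decompose $g=ce^{\sigma_g}\nu_g^-\nu_g^+$ with respect to $w_r$, and set
$$D=(\nu_g^+)^{-1}\nu_r^+\in N\cap G^\tau,\qquad g'=gD=ce^{\sigma_g}\nu_g^-\nu_r^+.$$
Compare the coordinates of $M_{g'}$ and $M_{g_r}$ for $t\ge s$. The difference in $\sigma$ is constant. The difference in $X_\alpha$ decreases in modulus for negative $\alpha$, and vanishes for positive $\alpha$. So $g'$ has the first property.

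Furthermore, $e^{s\mu}De^{-s\mu}=I+O(\delta(s))$, and $\log D$ involves only roots with $\alpha(\mu)\ge1\ge\beta$. Hence $e^{\zeta\mu}De^{-\zeta\mu}=I+O(\delta(t))$ for $t\le s$. Since $M_{g'}=M_g\,e^{\zeta\mu}De^{-\zeta\mu}$, (\ref{close}) remains true for $t\le s$. This proves the claim.

\medskip
{\bf Step three: normalization.} Take the element $g$ obtained for $r=m$. By (\ref{close}) and (\ref{norm}),
\begin{equation}\label{ratio}
e^{\omega_i(\kappa_g-\kappa)}=1+O(\delta),\qquad t\le-T.
\end{equation}
After multiplying on the left by an element of $K\cap G^\tau$, we may assume that $g\in(N\cap G^\tau)e^\eta$ with $\eta\in\fa$. Letting $t\to-\infty$ in (\ref{ratio}) gives $\eta=\ell(0)$. Put $w=w_m$. By (F2),
$$M_g(-T)=y_1e^{\ell(-T)}y_2,\qquad y_1\in N\cap N_w^*\cap G^\tau,\quad y_2\in N\cap N_w\cap G^\tau.$$
By (\ref{close}), (\ref{norm}) and (\ref{rough}), $\|M_g(-T)\|_i\le Ce^{w\omega_i(\ell(-T))}$. Applying $M_g(-T)$ and its adjoint to $\xi_i^w$, we get $|y_1\xi_i^w|+|y_2^*\xi_i^w|\le C$. By (F3), $y_1$ and $y_2$ are bounded.

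Now replace $g$ by $y_1e^{\ell(0)}$. This multiplies $M_g$ on the right by
$$e^{(\zeta+T)\mu}y_2^{-1}e^{-(\zeta+T)\mu}=I+O(e^t),\qquad t\le-T.$$
So (\ref{close}) and (\ref{ratio}) still hold. For the new $g$, Lemma \ref{global} gives $\kappa_g=\ell^++O(1)$ on the whole cylinder. This is (\ref{fold}) for the corresponding global solution $U$. By (\ref{rough}), $|\kappa_g-\kappa|\le C$ for $t\le0$. Together with (\ref{ratio}), this yields $|\kappa_g-\kappa|\le C\delta$ for $t\le0$, which is (\ref{est}). If no $\alpha(\mu)$ is an integer, then $y_1=I$ and $U$ is radial. The proof of Theorem \ref{main} is complete. \done

\section{The verification of $(S)$}

We now prove Theorem \ref{auto}, passing to subsequences freely. Since $a_{ij}\le0$ for $i\ne j$, we have $\Delta\log q_j\ge-Cq_j$. We use the standard small mass estimate for this inequality (cf.\ \cite{BM}): there is $\varepsilon_0>0$ such that, if the integral of $q_j$ over a disk of radius $2r$ is less than $\varepsilon_0$, then on the concentric disk of radius $r$ the function $q_j$ is at most $Cr^{-2}$ times that integral.

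Call a sequence of circles $t=s_k\to-\infty$ \emph{quiet} if $\int_{|t-s_k|<L}q^k\to0$ for every $L$. Its \emph{slope} is
$$\lambda=-\mu+\sum_jH_j\lim_{k\to\infty}\frac1\pi\int_{t<s_k}h_j^kq_j^k.$$
Put $c_j=|H_j|^2/2$, so that $\langle H_j,\eta\rangle=c_j\alpha_j(\eta)$.

\begin{lem}\label{quiet}
On quiet circles, $q^k\to0$, $\partial_\theta\kappa^k\to0$ and $\partial_t\kappa^k\to\lambda$ uniformly. Moreover, $|\lambda|=|\mu|$.
\end{lem}

\pf{Lemma \ref{quiet}} The small mass estimate gives $q^k\to0$ uniformly on $|t-s_k|\le L$ for every $L$. The convergence of the gradient then follows from (\ref{grad}). For the last assertion, let
$$E(t)=\int_0^{2\pi}\Big(|\partial_t\kappa|^2-|\partial_\theta\kappa|^2+2\sum_jc_jh_jq_j\Big)d\theta.$$
By (\ref{keq}), $E'=2\sum_jc_j\int q_j\,\partial_th_j\,d\theta$. Since $|\partial_th_j|\le Ce^t$ and the mass is bounded, $E(t)=2\pi|\mu|^2+O(e^t)$. Now put $t=s_k$ and let $k\to\infty$. \done

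Suppose that the conclusion of Theorem \ref{auto} fails. Then $q^k(\zeta_k)\to\infty$ at some points $\zeta_k$ with real parts $t_k\to-\infty$. After translation by $t_k$, the measures $\frac1\pi h_j^kq_j^k\,dt\,d\theta$ converge weakly to finite measures on the whole cylinder. By the small mass estimate, the set $\Sigma$ of their atoms is finite and nonempty, and $q^k$ is locally bounded off $\Sigma$. By (\ref{grad}), so is $\nabla\kappa^k$. Hence, for each $j$, the functions $q_j^k$ converge locally uniformly off $\Sigma$ either to $0$ or to a positive integrable function. Let $J$ be the set of indices of the second kind.

Choose a ray $\theta=\theta_0$ that misses $\Sigma$. Let $L_k\to\infty$ so slowly that the circles $t=t_k\pm L_k$ are quiet and
\begin{equation}\label{small}
\int_{t_k-L_k}^{t_k+L_k}\sqrt{q_j^k(t,\theta_0)}\,dt\to0\qquad\mbox{for }j\notin J.
\end{equation}
Denote the slopes of these circles by $\lambda^\pm$.

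\medskip
{\bf Case (a).} For every $L$, the functions $q^k$ are uniformly bounded on $t\le\log\epsilon_k+L$. So $t_k-\log\epsilon_k\to\infty$. Choose quiet circles $t=\log\epsilon_k+L_k'<t_k-1$, with $L_k'\to\infty$ so slowly that the enclosed masses tend to those of the limiting global solution. Their slope $\lambda^0$ is the limit, as $t\to+\infty$, of the averaged $\partial_t\kappa$ of that solution. Its functions $q_j$ are integrable, so Jensen's inequality gives $\alpha_j(\lambda^0)\ge0$ for all $j$.

Since $\Sigma\neq\emptyset$, the vector $m=\lambda^+-\lambda^0$ is a nonzero combination of the $H_j$ with nonnegative coefficients. Thus
$$|\lambda^+|^2=|\lambda^0|^2+2\langle\lambda^0,m\rangle+|m|^2>|\lambda^0|^2.$$
This contradicts Lemma \ref{quiet}.

\medskip
{\bf Case (b).} Fix $p\in\Sigma$, let $m_j$ be the atoms at $p$, and put $m=\sum_jm_jH_j\ne0$. On a small disk around $p$, the functions $\log(4q_j^k)$ solve (\ref{toda}) in the variable $\zeta$ with $\gamma=0$. They have bounded masses, bounded boundary oscillation, and uniformly Lipschitz coefficients. Lemma \ref{quiet} uses nothing else, so it applies to circles shrinking slowly to $p$. It gives $|m-\mu^0|=|\mu^0|$, where $\alpha_j(\mu^0)=1$ for all $j$. That is,
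$$\sum_jc_jm_j\,(\alpha_j(m)-2)=0.$$
So some $j$ has $m_j>0$ and $\alpha_j(m)\ge2$. If $j\in J$, the average of $\log(\lim q_j^k)$ over $|\zeta-p|=r$ is $-(2\alpha_j(m)+o(1))\log r$ as $r\to0$. By Jensen's inequality, this contradicts integrability. Therefore
\begin{equation}\label{jump}
\omega_j(\lambda^+-\lambda^-)\ge m_j>0\qquad\mbox{for some }j\notin J.
\end{equation}

We contradict (\ref{jump}) by means of holonomy. Consider the $K$-connection
$$\Omega=\Big(\partial\kappa+\sum_j\sqrt{q_j}\,f_j\Big)d\zeta-\Big(\pb\kappa+\sum_j\sqrt{q_j}\,e_j\Big)d\bar\zeta.$$
By (\ref{keq}), $d\Omega+\Omega\wedge\Omega=\sum_j(1-h_j)q_jH_j\,d\zeta\wedge d\bar\zeta$. Its components are
$$\Omega(\partial_\theta)=\ii\,\partial_t\kappa+\ii\sum_j\sqrt{q_j}\,(e_j+f_j),\qquad
\Omega(\partial_t)=-\ii\,\partial_\theta\kappa+\sum_j\sqrt{q_j}\,(f_j-e_j).$$
Let $\mathcal H(t)$ be the holonomy of the circle at height $t$, based at $\theta_0$. For $t'<t$, let $\Pi$ be the transport from $t'$ to $t$ along the ray. For a unitary connection, the change of holonomy is bounded by the integral of the norm of the curvature. Thus
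\begin{equation}\label{hol}
|\mathcal H(t)-\Pi^{-1}\mathcal H(t')\Pi|\le Ce^t.
\end{equation}
For fixed $k$ we have $\mathcal H(t')\to e^{-2\pi\ii\mu}$ as $t'\to-\infty$. By Lemma \ref{quiet}, $\mathcal H(t_k\pm L_k)\to e^{2\pi\ii\lambda^\pm}$. So $e^{2\pi\ii\lambda^-}$ is conjugate in $K$ to $e^{-2\pi\ii\mu}$. As $G$ is simply connected, this means that $\lambda^-\in-W\mu+Q^\vee$. Since $|\lambda^-|=|\mu|$, condition (b) gives $\lambda^-\in-W\mu$.

Let $K_J\subset K$ be the compact connected subgroup whose Lie algebra is generated by $\ii\fa$ and the elements $f_j-e_j$ with $j\in J$. Its Weyl group $W_J$ is generated by the $s_j$ with $j\in J$. By (\ref{small}), the transport from $t_k-L_k$ to $t_k+L_k$ converges to an element of $K_J$. By (\ref{hol}), $e^{2\pi\ii\lambda^+}$ and $e^{2\pi\ii\lambda^-}$ are conjugate in $K_J$. Hence $\lambda^+\in w\lambda^-+Q^\vee$ for some $w\in W_J$. Since $w\lambda^-\in-W\mu$ and $|\lambda^+|=|\mu|$, condition (b) gives $\lambda^+=w\lambda^-$. But $W_J$ fixes $\omega_j$ for $j\notin J$. This contradicts (\ref{jump}).

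So $(S)$ holds in both cases, after enlarging $C_0$, and (\ref{new}) follows from Theorem \ref{main}. \done

\section{Two examples}

\noindent{\bf Proof of Theorem \ref{sharp}(1):} Let $V$ be a radial global solution given by Lemma \ref{global}. For $\epsilon_k\to0$ put $V^k(x)=V(x/\epsilon_k)-2\log\epsilon_k$, and let
$$u^k(x)=V^k(x)+\epsilon_k^\beta\chi(x/\epsilon_k).$$
If $\beta=1$, take $\chi_i(y)=-y_1$ for all $i$. Then $u^k$ solves (\ref{toda}) with $h_i=e^{x_1}$. Since $A$ is invertible, $\chi$ does not solve
\begin{equation}\label{lin}
\Delta\chi_i+\sum_ja_{ij}e^{V_j}\chi_j=0,\qquad 1<|y|<2.
\end{equation}
If $\beta<1$, take any smooth $\chi$, compactly supported in this annulus, that does not solve (\ref{lin}), and define $h^k$ by (\ref{toda}). Then $h^k-1$ is $O(\epsilon_k^\beta)$ and is supported where $\epsilon_k<|x|<2\epsilon_k$.

In both cases $u^k$ is fully bubbling and satisfies $(H)$ and $(S)$ for large $k$. Suppose that $u^k-U^k=o(\epsilon_k^\beta)$ on $\epsilon_k\le|x|\le2\epsilon_k$. Then $\epsilon_k^{-\beta}(U^k-V^k)(\epsilon_ky)\to\chi(y)$ uniformly on the annulus. Subtracting the equations for $U^k$ and $V^k$ and passing to the limit gives (\ref{lin}), a contradiction. \done

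\noindent{\bf Proof of Theorem \ref{sharp}(2):} Let $(a^{ij})=A^{-1}$. For these strengths, the classification of \cite{LWY} says that every global solution satisfies
$$\exp\Big(-\sum_ja^{1j}\tilde U_j\Big)=\lambda_0+\lambda_1|z^2+c|^2+\sum_{i\ge2}\lambda_i|z|^{2(\mu_1+\dots+\mu_i)},$$
with $\lambda_i>0$ and $c\in\mathbb C$. The equations determine all components from this one function. So every global solution is even: $U(-z)=U(z)$.

For small $d>0$ and large $s$, let $U^{d,s}$ be the global solution given by
$$g=e^{s\mu^0}\exp(-2d^{-2}e_1)\in G^\tau,$$
where $\alpha_j(\mu^0)=1$ as before. The two top components of $\psi\xi_1$ are $\xi_1+\frac12f_1\xi_1$. So, as $s\to\infty$, the function $e^{\omega_j(\kappa_g+t\mu-s\mu^0)}$ converges locally uniformly in $\mathbb C$. The limit is $|1-z^2/d^2|$ for $j=1$, and $1$ for $j\ne1$. Hence
\begin{equation}\label{ex}
\tilde U_i^{d,s}(z)+2s-\log4\to-2a_{i1}\log|1-z^2/d^2|
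\end{equation}
locally uniformly off $\pm d$, while for $i=1$ the left side tends to $+\infty$ at $z=d$.

The map $\varphi(z)=z+z^2/4$ is conformal and injective on $\bar B_1$, and $\varphi(0)=0$. So
$$u_i=U_i^{d,s}\circ\varphi+2\log|\varphi'|$$
solves (\ref{toda}) with $h_i\equiv1$. Its masses are bounded by Lemma \ref{global}. Take $d_k\to0$ and put $z_k=\varphi^{-1}(d_k)$. Then $\varphi(-z_k)=-d_k+z_k^2/2\ne\pm d_k$.

By (\ref{ex}) we may choose $s=s^{(k)}$ so large that the resulting $u^k$ have bounded oscillation on $\partial B_1$, are uniformly bounded above outside each $B_r$, and satisfy
$$u_1^k(z_k)-u_1^k(-z_k)\ge k.$$
Since every global solution $U$ is even, $\|u^k-U\|_{L^\infty(B_1)}\ge k/2$. \done

\end{document}
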